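\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pa{\partial}
\def\e{\varepsilon}
\def\ffi{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A Two-Set Mean Value Inequality for Lower Semicontinuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a two-set Clarke--Ledyaev inequality for lower semicontinuous functions and abstract subdifferentials. It is satisfied by a convex combination of subgradients taken at arbitrarily close points. If the first set has dimension $n$ and the space is Asplund, then $n+1$ subgradients suffice. This number and the accompanying norm estimate are optimal. In a general Banach space $2^n$ subgradients suffice for the usual subdifferentials. Without a compactness assumption the inequality fails in every infinite-dimensional Banach space, even for Lipschitz functions.
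\end{abstract}

\textbf{2020 AMS Subject Classification: 49J52, 49J53, 46B20.}

\textbf{Keywords and phrases: multidirectional mean value inequality, subdifferential, Asplund space.}

\section{Introduction.}

A mean value theorem proved for an axiomatically defined subdifferential covers all the usual constructions at once. We work with the axioms of Hamamdjiev and Ivanov \cite{HI}, to which we add a version of the sum rule for several points.

Throughout, $X$ is a real Banach space with closed unit ball $B_X$, and products carry the maximum norm. A subdifferential $\pa$ assigns a set $\pa f(x)\subseteq X^*$ to each lower semicontinuous $f:X\to\R\cup\{\infty\}$ and each $x\in X$.

\begin{dfn}\label{def:sub}
The subdifferential $\pa$ is \emph{feasible} if it satisfies {\rm(P1)--(P4)}.
\begin{enumerate}
\item[\rm(P1)] $\pa f$ has empty values outside $\dom f$.
\item[\rm(P2)] $\pa f(x)$ depends only on the values of $f$ near $x$.
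\item[\rm(P3)] For $f$ convex and continuous near $x$, the set $\pa f(x)$ is the convex subdifferential.
\item[\rm(P4)] Let $z\in\dom f$ be a local minimizer of $f+g$, with $g$ convex and continuous near $z$, and let $\e>0$. Then there are $x,y$ within $\e$ of $z$, $p\in\pa f(x)$ and $q\in\pa g(y)$ with $|f(x)-f(z)|<\e$ and $\|p+q\|<\e$.
\end{enumerate}
For an integer $m\ge1$ we also consider the following property.
\begin{enumerate}
\item[$(\mathrm{P4}_m)$] Let $k\le m$, let $F(x)=\sum_{i=1}^k\lambda_if(x_i)$ with all $\lambda_i>0$, and let $g:X^k\to\R$ be convex and continuous. Let $z\in\dom F$ be a local minimizer of $F+g$, and let $\e>0$. Then there are $x,y\in X^k$ within $\e$ of $z$, $p_i\in\pa f(x_i)$ and a convex subgradient $(q_1,\dots,q_k)$ of $g$ at $y$ with $|f(x_i)-f(z_i)|<\e$ and $\|\lambda_ip_i+q_i\|<\e$ for all $i$.
\end{enumerate}
\end{dfn}

As explained in Section~\ref{sec:axioms}, feasibility implies $(\mathrm{P4}_m)$ if $m=1$ or if $X$ is Asplund. The subdifferentials of Clarke and Ioffe have this property for all $m$ in every Banach space.

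Write $B_\delta:=B+\delta B_X$ and $[A,B]:=\co(A\cup B)$. For a non-empty bounded convex set $A$ and an integer $n\ge0$ let
$$
\omega_n(A):=\inf\{\omega>0:\ A\subseteq Q_\omega\text{ for a compact convex }Q\subseteq A,\ \dim Q\le n\}.
$$
Then $\omega_n(A)=0$ if $\dim A\le n$, and $\omega_n(A)\to0$ if $A$ is compact. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\pa$ be a feasible subdifferential on $X$ and let $n\ge0$. Assume that either
\begin{enumerate}
\item[\rm(i)] $m=n+1$ and $X$ is Asplund, or
\item[\rm(ii)] $m=2^n$ and $\pa$ satisfies $(\mathrm{P4}_m)$.
\end{enumerate}
Let $A,B\subseteq X$ be non-empty, bounded and convex, and let $\delta>\omega_n(A)$. Let $f:X\to\R\cup\{\infty\}$ be lower semicontinuous, let $r,s\in\R$ satisfy
$$
\sup_Af\le r,\qquad s<\inf_{B_\delta}f,
$$
and put $\mu:=\inf_{[A,B]_\delta}f\ge-\infty$. Then for each $\e>0$ there are points $\xi_1,\dots,\xi_m\in[A,B]_\delta$, subgradients $p_i\in\pa f(\xi_i)$ and $p\in\co\{p_1,\dots,p_m\}$ such that
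\begin{equation}\label{eq:loc}
\|\xi_i-\xi_j\|<\e,\qquad f(\xi_i)<\max\{r,s\}+\e\qquad\text{for all }i,j,
\end{equation}
\begin{equation}\label{eq:norm}
\|p\|<\frac{\max\{r,s\}-\mu}{\delta-\omega_n(A)}+\e,
\end{equation}
and
\begin{equation}\label{eq:mvi}
\inf_Bp-\sup_Ap>s-r.
\end{equation}
If $\mu=-\infty$, then \eqref{eq:norm} is void.
\end{thm}

For $n=0$ condition (ii) is automatic. This case alone gives the next statement, which contains the main theorem of \cite{HI}.

\begin{cor}\label{cor:HI}
Let $\pa$ be feasible on $X$, let $A,B\subseteq X$ be non-empty, bounded and convex, and let $\delta>0$. Let $f$ be lower semicontinuous, with $r:=\inf_Af$ finite. Let $s<\inf_{B_\delta}f$ and $\nu>\inf_{[A,B]}f$ be real numbers, and put $\mu:=\inf_{[A,B]_\delta}f$. Then for each $\e>0$ there are $\xi\in[A,B]_\delta$ and $p\in\pa f(\xi)$ with
$$
f(\xi)<\min\{\nu+|r-s|,\ \max\{r,s\}+\e\},\qquad \|p\|<\frac{\max\{r,s\}-\mu}{\delta}+\e,
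$$
\begin{equation}\label{eq:HI}
\inf_Bp-\inf_Ap>s-r.
\end{equation}
\end{cor}

Earlier work falls into two lines. The first compares a point with a set. It begins with the theorem of Clarke and Ledyaev \cite{CL2} in Hilbert space, extended to other spaces and subdifferentials in \cite{Zhu,ACL}. Lower boundedness of $f$ was removed by Ledyaev and Zhu \cite{LZ}. For abstract subdifferentials this was done by Hamamdjiev, Ivanov and Zlateva \cite{HIZ}, who also obtain the bound $\max\{r,s\}+\e$ on $f(\xi)$. The norm estimate comes from \cite{HI}. So the case $n=0$ of Theorem~\ref{thm:main} essentially combines known results. Inequality \eqref{eq:HI} belongs to this line too, since it asks for a lower bound on $p(b-a)$ for all $b\in B$ but only \emph{one} $a\in A$. Inequality \eqref{eq:mvi} gives the bound for \emph{all} $a\in A$. Linear functions show that $\inf_Af$ must then give way to $\sup_Af$.

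The second line starts from the two-set theorem of Clarke and Ledyaev \cite{CL1}. There $A$ and $B$ are closed, bounded and convex, one of them is compact, and $f$ is Lipschitz near $[A,B]$. The conclusion is that some Clarke subgradient $p$ at a point of $[A,B]$ satisfies
\begin{equation}\label{eq:CL}
\inf_Bp-\sup_Ap>\inf_Bf-\sup_Af-\e.
\end{equation}
For dual and sandwich forms see \cite{LR,LL,BF}. We know of no earlier version of \eqref{eq:CL} for lower semicontinuous functions, or with a bound on the number of subgradients in terms of $\dim A$.

If $A$ and $B$ are compact and $f$ is locally Lipschitz, letting $\delta,\e\to0$ in Theorem~\ref{thm:main} gives back \eqref{eq:CL}. In finite dimensions it shows in addition that $p$ can be taken as a convex combination of $\dim A+1$ limiting subgradients at one point. For general $f$ the points $\xi_i$ cannot be merged, even for the Clarke subdifferential.

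One would like to have \eqref{eq:mvi} for all bounded convex sets and all $\delta>0$, as is the case for \eqref{eq:HI}. This is impossible, and the compactness assumption of \cite{CL1} cannot be dropped in any infinite-dimensional space.

\begin{thm}\label{thm:counter}
In every infinite-dimensional Banach space $X$ there are non-empty closed bounded convex sets $A,B$, a Lipschitz function $f:X\to\R$ vanishing on $A\cup B$, and $\delta_0>0$ with the following property. If $p$ is a convex combination of Clarke subgradients of $f$ at points of $[A,B]_{\delta_0}$ whose mutual distances are at most $\delta_0$, then
$$
\inf_Bp-\sup_Ap\le-1.
$$
\end{thm}

We also show that the number $n+1$, the threshold $\omega_n(A)$ and, for $\omega_n(A)=0$, the estimate \eqref{eq:norm} are optimal. Two questions remain open outside Asplund spaces: whether $2^n$ can be lowered to $n+1$ for $n\ge2$, and whether $(\mathrm{P4}_m)$ can be omitted.

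The idea of the proof is as follows. If the conclusion fails, any $m$ nearby points of the epigraph can be moved by one common translation so that they nearly stay in the epigraph. This is enough to move a continuous $n$-dimensional family of points. As in \cite{CL1}, a fixed point theorem then gives a contradiction.

Section~\ref{sec:axioms} deals with $(\mathrm{P4}_m)$, and Section~\ref{sec:constr} with the two ways of moving points. Theorem~\ref{thm:main} and Corollary~\ref{cor:HI} are proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} contains the examples and the proof of Theorem~\ref{thm:counter}.

\section{On the sum rule for several points.}\label{sec:axioms}

Property $(\mathrm{P4}_1)$ follows from (P3) and (P4) by scaling. For $F$ as in $(\mathrm{P4}_m)$ and $z\in\dom F$, lower semicontinuity gives
\begin{equation}\label{eq:att}
x\to z,\quad F(x)\to F(z)\quad\Longrightarrow\quad f(x_i)\to f(z_i)\text{ for all }i.
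\end{equation}
Hence $(\mathrm{P4}_m)$ holds whenever $\pa$ is also defined and feasible on the powers of $X$ and
\begin{equation}\label{eq:sep}
\pa F(x)\subseteq\lambda_1\pa f(x_1)\times\dots\times\lambda_k\pa f(x_k).
\end{equation}
Inclusion \eqref{eq:sep} is among the basic properties common to the standard subdifferentials, see \cite[Definition~2.1]{Ioffe}. This covers the Clarke subdifferential and Ioffe's $G$-subdifferential in any Banach space, and the smooth subdifferentials in spaces of the corresponding smoothness. For their feasibility see \cite[Section~2]{HI}.

\begin{prop}\label{prop:asplund}
A feasible subdifferential on an Asplund space satisfies $(\mathrm{P4}_m)$ for every $m$.
\end{prop}

\begin{proof}
Let $F,g,z$ be as in $(\mathrm{P4}_m)$ and let $\gamma>0$. The space $X^k$ is Asplund, so Fabian's fuzzy sum rule \cite[Theorem~2.33]{Mor} applies. It gives $x,y$ within $\gamma$ of $z$ with $|F(x)-F(z)|<\gamma$, a Fr\'echet subgradient $(\lambda_iu_i)_i$ of $F$ at $x$, and a convex subgradient $(q_i)_i$ of $g$ at $y$, such that $\|\lambda_iu_i+q_i\|<\gamma$.

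Each $u_i$ is a Fr\'echet subgradient of $f$ at $x_i$. So $f-u_i+\gamma\|\cdot-x_i\|$ has a local minimum at $x_i$. By (P3) and (P4) there is $p_i\in\pa f(x_i')$ with $\|x_i'-x_i\|<\gamma$, $|f(x_i')-f(x_i)|<\gamma$ and $\|p_i-u_i\|<2\gamma$. In view of \eqref{eq:att}, it remains to take $\gamma$ small.
\end{proof}

\section{Main construction.}\label{sec:constr}

We write $t_+:=\max\{t,0\}$. The following standard continuation principle takes the place of the Bishop--Phelps lemma used in \cite{HIZ}.

\begin{lemm}\label{lem:cont}
Let $(Z,d)$ be a complete metric space, let $h,C>0$, and let $\Sigma\subseteq[0,h]\times Z$ be non-empty and closed. Suppose that for each $(t,z)\in\Sigma$ with $t<h$ there is $(t',z')\in\Sigma$ with $t'>t$ and $d(z,z')\le C(t'-t)$. Then $\Sigma$ contains a point with $t=h$.
\end{lemm}

\begin{proof}
Ekeland's principle, applied to $-t$ on $\Sigma$, gives $(t,z)\in\Sigma$ such that $t'-t\le(|t'-t|+d(z,z'))/(2C+2)$ for all $(t',z')\in\Sigma$. By the assumption this forces $t=h$.
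\end{proof}

We first pass from subgradients to common translations of $m$ points.

\begin{lemm}\label{lem:joint}
Let $\pa$ satisfy $(\mathrm{P4}_m)$ and let $f$ be lower semicontinuous. Let $G\subseteq X$ be open, $M\in\R$ and $\kappa,L>0$. Let $D$ be a non-empty convex subset of $LB_{X\times\R}$. Assume:
\begin{enumerate}
\item[\rm(H)] if $\xi_1,\dots,\xi_m\in G$, $f(\xi_i)<M$, $p_i\in\pa f(\xi_i)$ and $p\in\co\{p_1,\dots,p_m\}$, then $p(v)\le\alpha-\kappa$ for some $(v,\alpha)\in D$.
\end{enumerate}
Let $h>0$ and $z_i=(x_i,\zeta_i)\in\epi f$, $i=1,\dots,m$, satisfy
$$
U_i:=x_i+2LhB_X\subseteq G,\qquad \zeta_i+2Lh<M.
$$
Then
$$
\inf_{d\in D}\max_i\dist(z_i+hd,\epi f)=0.
$$
\end{lemm}

\begin{proof}
In Steps 1 and 2 we assume that $f>\nu$ on all $U_i$, for some $\nu\in\R$. Fix $\theta\in(0,Lh)$, put $N:=(M-\nu)/\theta>0$ and define
$$
f_i(x):=\inf\{f(y)+N\|x-y\|:\ y\in U_i\}.
$$
These functions are $N$-Lipschitz and $f_i(x_i)\le\zeta_i$. Moreover,
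\begin{equation}\label{eq:near}
y\in U_i,\ \ f(y)+N\|x-y\|<M\quad\Longrightarrow\quad f(y)<M,\ \ \|x-y\|<\theta.
\end{equation}

\emph{Step 1: a weighted inequality.} Let $I\subseteq\{1,\dots,m\}$ and let $\lambda_i>0$, $i\in I$, have sum $1$. Let $\tau>0$ and $x_i'\in X$ satisfy
\begin{equation}\label{eq:adm}
\|x_i'+tv-x_i\|\le Lh,\qquad f_i(x_i'+tv)\le\zeta_i+2Lh
\end{equation}
for all $i\in I$, $t\in[0,\tau]$ and $(v,\alpha)\in D$. We claim that for some $(v,\alpha)\in D$
\begin{equation}\label{eq:weighted}
\sum_{i\in I}\lambda_i\bigl(f_i(x_i'+\tau v)-f_i(x_i')-\tau\alpha\bigr)\le0.
\end{equation}

Suppose not. For $t\in[0,\tau]$ and $d=(v,\alpha)\in D$ put
$$
H(t,d):=\sum_{i\in I}\lambda_if_i(x_i'+tv)-t(\alpha-\kappa/2),\qquad H_0:=\inf H.
$$
Then $H(\tau,d)>H_0+\kappa\tau/2$ for all $d$. Since $H$ is Lipschitz in $t$ uniformly in $d$, there is $\sigma\in(0,\tau)$ such that
\begin{equation}\label{eq:sigma}
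H(t,d)<H_0+\kappa\tau/4\quad\Longrightarrow\quad t\le\tau-\sigma.
\end{equation}
For $y\in X^I$ put $F(y):=\sum\lambda_if(y_i)$ and
$$
\Gamma(y,t,d):=N\sum_{i\in I}\lambda_i\|x_i'+tv-y_i\|-t(\alpha-\kappa/2),\qquad g(y):=\inf_{t,d}\Gamma(y,t,d).
$$
The pairs $(t,td)$ form a convex set, so $g$ is convex. It is also $N$-Lipschitz. With $U:=\prod_{i\in I}U_i$ we have $\inf_U(F+\Gamma(\cdot,t,d))=H(t,d)$, and hence $\inf_U(F+g)=H_0$.

Let $\gamma>0$ be small. By Ekeland's principle there is $\bar y\in U$ which minimizes $F+g+\gamma\|\cdot-\bar y\|$ on $U$ and satisfies $(F+g)(\bar y)<H_0+\gamma$. Choose $t$ and $d=(v,\alpha)$ with $F(\bar y)+\Gamma(\bar y,t,d)<H_0+\gamma$. Then $H(t,d)<H_0+\gamma$, $\Gamma(\bar y,t,d)<g(\bar y)+\gamma$, and
$$
f(\bar y_i)+N\|x_i'+tv-\bar y_i\|<f_i(x_i'+tv)+\gamma/\lambda_i,\qquad i\in I.
$$
For small $\gamma$, it follows from \eqref{eq:near}, \eqref{eq:adm} and \eqref{eq:sigma} that $f(\bar y_i)<M$, that $\bar y$ is interior to $U$, and that $t\le\tau-\sigma$.

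Let $d'=(v',\alpha')\in D$ be arbitrary and write $\hat v:=(v',\dots,v')\in X^I$. Using the pair $\bigl(t+\sigma,(td+\sigma d')/(t+\sigma)\bigr)$ in the definition of $g$, we get
$$
g(\bar y+\sigma\hat v)\le g(\bar y)+\gamma-\sigma(\alpha'-\kappa/2).
$$
Apply $(\mathrm{P4}_m)$ at $\bar y$, together with the convex sum rule. We obtain, independently of $d'$, points $\xi_i\in G$ with $f(\xi_i)<M$, subgradients $p_i\in\pa f(\xi_i)$, and a subgradient $q$ of $g$ at some $y$, such that $\|y-\bar y\|<\gamma$ and $\|\lambda_ip_i+q_i\|<2\gamma$. Now
$$
\sigma q(\hat v)\le g(y+\sigma\hat v)-g(y)\le(2N+1)\gamma-\sigma(\alpha'-\kappa/2).
$$
So $p:=\sum\lambda_ip_i$ satisfies
$$
p(v')\ge\alpha'-\kappa/2-(2N+1)\gamma/\sigma-2mL\gamma\qquad\text{for all }(v',\alpha')\in D.
$$
For small $\gamma$ this contradicts (H), in which points may be repeated. The claim is proved.

\emph{Step 2: all points at once.} We choose the weights as in Blackwell's approachability theorem \cite{Bla}. Let $C:=(N+1)L$, take an integer $k$ with $Ch(\sqrt{m/k}+1/k)<\theta$, and put $\tau:=h/k$. We construct $d_1,\dots,d_k\in D$ such that, with
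$$
(x_i^j,\zeta_i^j):=z_i+\tau(d_1+\dots+d_j),\qquad e_i^j:=(f_i(x_i^j)-\zeta_i^j)_+,
$$
we have
\begin{equation}\label{eq:black}
\sum_i(e_i^j)^2\le jmC^2\tau^2,\qquad j=0,\dots,k.
\end{equation}
This is true for $j=0$. Assume it for some $j<k$. Then $e_i^j+C\tau<\theta<Lh$, so the points $x_i'=x_i^j$ satisfy \eqref{eq:adm}. Apply Step~1 with $I=\{i:e_i^j>0\}$ and weights proportional to $e_i^j$, and call the resulting element $d_{j+1}=(v,\alpha)$. If $I$ is empty, take any element of $D$. The numbers $\Delta_i:=f_i(x_i^j+\tau v)-f_i(x_i^j)-\tau\alpha$ satisfy
$$
\sum_ie_i^j\Delta_i\le0,\qquad|\Delta_i|\le C\tau,\qquad e_i^{j+1}\le|e_i^j+\Delta_i|.
$$
This gives \eqref{eq:black} for $j+1$.

Let $d:=(d_1+\dots+d_k)/k\in D$, so that $z_i+hd=(x_i^k,\zeta_i^k)$. Since $e_i^k<\theta$, there is $y\in U_i$ with $f(y)+N\|x_i^k-y\|<\zeta_i^k+\theta<M$. By \eqref{eq:near}, the point $(y,\zeta_i^k+\theta)\in\epi f$ is at distance at most $\theta$ from $z_i+hd$. This proves the lemma when $f$ is bounded below on the sets $U_i$.

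\emph{Step 3: the general case.} Fix $\theta\in(0,L)$. Let $\Sigma$ be the set of all $(t,w,y_1,\dots,y_m)$ with
$$
t\in[0,h],\qquad w\in t\overline D,\qquad y_i\in\epi f,\qquad\|y_i-z_i-w\|\le\theta t.
$$
It is closed and non-empty. Take an element with $t<h$. The points $y_i$ lie in the open set $G\times(-\infty,M)$, and $f$ is locally bounded below. So, for small $h'\in(0,h-t)$, the case already proved gives $d\in D$ and $y_i'\in\epi f$ with $\|y_i'-y_i-h'd\|\le\theta h'$. Then $(t+h',w+h'd,y_1',\dots,y_m')\in\Sigma$.

Lemma~\ref{lem:cont}, with constant $2L$, now gives $w\in h\overline D$ with $\dist(z_i+w,\epi f)\le\theta h$ for all $i$. Since $\theta$ is arbitrary, the lemma follows.
\end{proof}

The next proposition passes from $m$ points to continuous families. The difficulty is that the translations which suit a given point need not form a convex set, so they cannot simply be averaged by a partition of unity. The argument in the Asplund case is in the spirit of Michael's finite-dimensional selection theorem \cite{Mic} and of extremal aiming \cite{KS}.

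\begin{prop}\label{prop:family}
Let $E$ be a Banach space. Assume that $m=2^n$, or that $m=n+1$ and $E$ is Asplund. Let $W,T\subseteq E$ be non-empty, closed, bounded and convex, with $\dim T\le n$. Let $\ffi:[0,1]\times E\to\R$ be Lipschitz, with $\ffi(0,\cdot)\le0$ on $T$. Suppose that there is $\rho>0$ such that
\begin{equation}\label{eq:J}
\inf_{w\in W}\ \max_{1\le i\le m}\bigl(\ffi(t+h,z_i+hw)-\ffi(t,z_i)\bigr)\le0
\end{equation}
whenever $0\le t<t+h\le1$, $h<\rho$ and $\|z_i-z_j\|<\rho$ for all $i,j$. Then for each $\eta>0$ there is a continuous $w:T\to W$ with
$$
\ffi(1,u+w(u))\le3\eta\qquad\text{for all }u\in T.
$$
\end{prop}

\begin{proof}
\emph{Case 1: $m=2^n$.} By scaling we may assume that $\ffi$ is $1$-Lipschitz. Take an integer $k$ so large that $h:=1/k$ and $\ell:=h(1+\diam W)$ satisfy $(n+2)\ell<\min\{\rho,\eta\}$. Identify $T$ affinely with a subset of $\R^n$, and let $\pi:\R^n\to T\subseteq E$ be the Euclidean nearest point map. Choose $\tau>0$ so that $\|\pi(x)-\pi(x')\|\le\ell$ whenever $|x-x'|_\infty\le\tau$.

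Integer parts of vectors are taken coordinatewise. Two points of $\Z^n$ are \emph{neighbours} if they differ by $1$ in one coordinate and agree in the others. We construct maps $z_j:\Z^n\to E$, $j=0,\dots,k$, such that
\begin{enumerate}
\item[(a)] $z_j(i)\in\pi(\tau\lceil i/2^j\rceil)+jhW$;
\item[(b)] $\|z_j(i)-z_j(i')\|\le\ell$ for neighbours $i,i'$;
\item[(c)] $\ffi(jh,z_j(i))\le jh\ell$.
\end{enumerate}
Start with $z_0(i):=\pi(\tau i)$. Suppose $z_j$ is given, $j<k$, and let $l\in\Z^n$. The $2^n$ points $z_j(i)$, $i\in l+\{0,1\}^n$, have mutual distances at most $n\ell<\rho$. By \eqref{eq:J} there is $v(l)\in W$ with
$$
\ffi\bigl((j+1)h,z_j(i)+hv(l)\bigr)\le(j+1)h\ell,\qquad i\in l+\{0,1\}^n.
$$
Define
$$
z_{j+1}(i):=z_j(\lceil i/2\rceil)+hv(\lfloor i/2\rfloor).
$$
Then (a) holds by convexity of $W$, and (c) holds because $\lceil i/2\rceil\in\lfloor i/2\rfloor+\{0,1\}^n$. When $i$ moves to a neighbour, one of $\lceil i/2\rceil$ and $\lfloor i/2\rfloor$ moves to a neighbour and the other stays fixed. So $z_{j+1}$ changes by at most $\max\{\ell,h\diam W\}=\ell$, which is (b).

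By (a), $z_k(i)=\pi(\tau\lceil i/2^k\rceil)+w_i$ with $w_i\in W$. Let $w:\R^n\to W$ be the multi-affine interpolation of the values $w(2^{-k}\tau i):=w_i$. Let $u\in T$, and let $i$ run through the vertices of a grid cube containing $u$. Then $|\tau\lceil i/2^k\rceil-u|_\infty\le\tau$, so $\|u+w_i-z_k(i)\|\le\ell$. As $w(u)$ is a convex combination of these $w_i$, property (b) shows that $u+w(u)$ is within $(n+1)\ell$ of each of these $z_k(i)$. By (c), $\ffi(1,u+w(u))\le(n+2)\ell<\eta$.

\emph{Case 2: $m=n+1$ and $E$ is Asplund.} We first reduce to a separable space. Build countable $\mathbb Q$-linear subspaces $C_0\subseteq C_1\subseteq\dots$ of $E$ as follows. The space $C_0$ contains a dense subset of $T$. The space $C_{j+1}$ contains a minimizing sequence for \eqref{eq:J}, for each admissible choice of rational $t,h$ and of $z_i\in C_j$. Let $E_0$ be the closure of their union. Since $\ffi$ is Lipschitz and $W$ is bounded, \eqref{eq:J} holds in $E_0$ with $W\cap E_0$ in place of $W$.

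The dual of $E_0$ is separable, so $E_0$ has an equivalent Fr\'echet smooth norm \cite[Chapter~II]{DGZ}. After changing $\rho$ and scaling $\ffi$, we may therefore assume that the norm of $E$ is Fr\'echet smooth and that $\ffi$ is $1$-Lipschitz. We may also assume that $4\eta<\rho$. The function
$$
\psi(z):=(\eta^2+\|z\|^2)^{1/2}
$$
is convex and Fr\'echet differentiable, hence of class $C^1$.

Let $\Sigma$ consist of the triples $(t,w,Y)$, where $t\in[0,1]$, $w:T\to tW$ is continuous, $Y\subseteq E$ is non-empty and compact, and
\begin{equation}\label{eq:state}
\max_{y\in Y}\ffi(t,y)\le\eta t,\qquad\max_{u\in T}\min_{y\in Y}\psi(u+w(u)-y)\le\eta(1+t).
\end{equation}
We use the uniform metric on $C(T,E)$ and the Hausdorff metric on compact sets. Both are complete, $\Sigma$ is closed, and $(0,0,T)\in\Sigma$. A triple with $t=1$ gives the conclusion, so it is enough to check the assumption of Lemma~\ref{lem:cont}.

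Let $(t,w,Y)\in\Sigma$ with $t<1$, and put $\gamma(u):=u+w(u)$. The set $\gamma(T)-Y$ is compact and $\psi'$ is continuous. So there is a positive $h<\min\{\rho,1-t\}$ such that
\begin{equation}\label{eq:smooth}
\psi(z+hv)\le\psi(z)+h\psi'(z)v+\eta h/2,\quad z\in\gamma(T)-Y,\ v\in W-W.
\end{equation}
Since $\dim T\le n$, there are a finite open cover $(O_j)$ of $T$, with no point in more than $n+1$ members, and points $y_j\in Y$ such that
\begin{equation}\label{eq:cover}
\psi(\gamma(u)-y_j)<\eta(1+t+h/2),\qquad u\in O_j.
\end{equation}
Let $\mathcal J$ be the family of non-empty index sets $J$ with $\bigcap_{j\in J}O_j\neq\emptyset$. For $J\in\mathcal J$ there are at most $n+1$ points $y_j$, $j\in J$, and by \eqref{eq:cover} their mutual distances are less than $4\eta$. By \eqref{eq:J} there is $v_J\in W$ with
$$
\ffi(t+h,y_j+hv_J)\le\eta(t+h),\qquad j\in J.
$$
Likewise, for each $y$ in a finite $h$-net of $Y$ choose $v_y\in W$ with $\ffi(t+h,y+hv_y)\le\eta(t+h)$. Let $Y'$ consist of all these points $y_j+hv_J$ and $y+hv_y$. Its Hausdorff distance from $Y$ is at most $Ch$, where $C:=1+\sup_{v\in W}\|v\|$.

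Take a partition of unity $(\chi_j)$ subordinate to $(O_j)$. With the convention $\max\emptyset=0$, put
$$
\beta_J(u):=\Bigl(\min_{j\in J}\chi_j(u)-\max_{j\notin J}\chi_j(u)\Bigr)_+,\qquad
v(u):=\frac{\sum_{J\in\mathcal J}\beta_J(u)v_J}{\sum_{J\in\mathcal J}\beta_J(u)}.
$$
Let $J(u)$ be the set of indices at which $\chi_j(u)$ is largest. Then $J(u)\in\mathcal J$ and $\beta_{J(u)}(u)>0$, so $v:T\to W$ is well defined and continuous. Also, $\beta_J(u)>0$ implies $J\supseteq J(u)$.

Fix $u\in T$ and $j\in J(u)$, and put $z:=\gamma(u)-y_j$. The vector $v(u)$ is a convex combination of vectors $v_J$ with $j\in J$. For one of them, therefore, $\psi'(z)(v(u)-v_J)\le0$. By \eqref{eq:smooth} and \eqref{eq:cover},
$$
\psi\bigl(\gamma(u)+hv(u)-(y_j+hv_J)\bigr)\le\psi(z)+\eta h/2\le\eta(1+t+h).
$$
Thus $(t+h,w+hv,Y')\in\Sigma$, and Lemma~\ref{lem:cont} applies with the constant $C$.
\end{proof}

\section{Proof of the main result.}\label{sec:proof}

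\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:asplund}, $(\mathrm{P4}_m)$ holds in both cases (i) and (ii).

\emph{Reduction.} It is enough to treat compact $A$ with $\dim A\le n$. Indeed, let $\omega\in(\omega_n(A),\delta)$ and choose a compact convex $Q\subseteq A\subseteq Q_\omega$ with $\dim Q\le n$. Then $(B_\omega)_{\delta-\omega}=B_\delta$, $[Q,B_\omega]_{\delta-\omega}\subseteq[A,B]_\delta$, and for every $p\in X^*$
$$
\inf_Bp-\sup_Ap\ge\inf_Bp-\omega\|p\|-\sup_Qp=\inf_{B_\omega}p-\sup_Qp.
$$
So the special case, applied to $Q$, $B_\omega$, $\delta-\omega$ and $\e/2$, gives the theorem when $\omega$ is close to $\omega_n(A)$.

From now on $A$ is compact and $\dim A\le n$. We suppose that the conclusion fails for some $\e>0$.

\emph{Choice of constants.} Put $M:=\max\{r,s\}+\e$ and $\beta:=\sup_{x\in A\cup B}\|x\|$. Choose $r_1,s_1,M_1$ and $\delta_1\in(0,\delta)$ with
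$$
r_1>r,\qquad s_1<\inf_{B_\delta}f,\qquad c:=s_1-r_1>s-r,\qquad\max\{r_1,s_1\}<M_1<M,
$$
and put $\kappa:=(c-s+r)/2>0$. If $\mu=-\infty$, let $K=R=0$. Otherwise take $M_1$ so close to $\max\{r,s\}$, and $\delta_1$ so close to $\delta$, that
$$
0<K:=\frac{M_1-\mu}{\delta_1}<K_1:=\frac{\max\{r,s\}-\mu}{\delta}+\e,
$$
and then take $R>2\beta$ so large that $(2\beta-R)K_1<c-KR-\kappa$. The set
$$
D:=\{(b-a+y,\ c-K\sigma):\ a\in A,\ b\in B,\ \|y\|\le\sigma\le R\}
$$
is convex and lies in $LB_{X\times\R}$ for some $L>0$.

If $p\in X^*$ violates \eqref{eq:mvi}, then $p(b-a)\le c-\kappa$ for some $a\in A$ and $b\in B$. If $p$ violates \eqref{eq:norm}, then $\mu$ is finite and $\|p\|\ge K_1$. By the choice of $R$, we then have $p(b-a+y)\le c-KR-\kappa$ for some $a\in A$, $b\in B$ and $\|y\|\le R$. Since the conclusion fails, it follows that
\begin{equation}\label{eq:Hholds}
\text{(H) holds for every open }G\subseteq[A,B]_\delta\text{ with }\diam G<\e.
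\end{equation}
Fix $\rho>0$ so small that
\begin{equation}\label{eq:rho1}
\delta_1+(\beta+2+2L)\rho<\delta,\qquad(3+4L)\rho<\e,\qquad M_1+2L\rho<M,
\end{equation}
\begin{equation}\label{eq:rho2}
\max\{r_1,s_1\}+|c|\rho<M_1,\qquad s_1+|c|\rho<\inf_{B_\delta}f.
\end{equation}
In particular, $r_1+tc<M_1$ for $t\in[0,1+\rho]$.

\emph{The data for Proposition~\ref{prop:family}.} Let $E:=X\times X$, which is Asplund if $X$ is. Let $T:=\{(u,u):u\in A\}$, and let $W$ be the closure of
$$
\{(b-a+y,\,-a):\ a\in A,\ b\in B,\ \|y\|\le R\}.
$$
For $t\ge0$ and $(x,e)\in E$ put $\Delta(t,x,e):=\dist(x-e,tB)$. Let $S$ be the set of all $(t,x,e)\in[0,\infty)\times E$ with
$$
\Delta(t,x,e)<\delta_1,\qquad f(x)+K\Delta(t,x,e)<r_1+tc.
$$
Then $\{0\}\times T\subseteq S$. For $t\in[0,1]$ define
\begin{equation}\label{eq:phi}
\ffi(t,x,e):=\min\Bigl\{\dist((t,x,e),S),\ \bigl(\rho-\dist(e,(1-t)A)\bigr)_+\Bigr\}.
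\end{equation}
This function is Lipschitz and vanishes on $\{0\}\times T$. The second entry of the minimum lets us ignore trajectories which leave $[A,B]_\delta$.

\emph{Verification of \eqref{eq:J}.} Let $t,h$ and $z_i=(x_i,e_i)$ be as in \eqref{eq:J}, and let $\theta>0$. For $a\in A$ we have $ha+(1-t-h)A\subseteq(1-t)A$, and so
$$
\dist(e_i-ha,(1-t-h)A)\ge\dist(e_i,(1-t)A).
$$
Hence, if the second entry in \eqref{eq:phi} attains the minimum at $(t,z_i)$, then $\ffi(t+h,z_i+hw)\le\ffi(t,z_i)$ for every $w\in W$. We discard such indices, and may assume that some index remains.

For each remaining $i$ we have $\dist(e_i,(1-t)A)<\rho$, and there is a point $(t_i,x_i',e_i')\in S$ whose distance from $(t,z_i)$ is less than $\min\{\rho,\ffi(t,z_i)+\theta\}$. Then $t_i+h<1+\rho$, $f(x_i')<M_1$, $\|x_i'-x_j'\|<3\rho$, and
$$
\dist\bigl(x_i',(1-t)A+tB\bigr)<\delta_1+(\beta+2)\rho.
$$
Let $G$ be the union of the open balls of radius $2L\rho$ centred at the points $x_i'$. By \eqref{eq:rho1} and \eqref{eq:Hholds}, Lemma~\ref{lem:joint} applies to the points $(x_i',f(x_i'))$, repeated if necessary. So for every $\theta'>0$ there are $a\in A$, $b\in B$, $\|y\|\le\sigma\le R$ and points $x_i''$ with
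$$
\|x_i''-x_i'-h(b-a+y)\|<\theta',\qquad f(x_i'')<f(x_i')+h(c-K\sigma)+\theta'.
$$
Write $\Delta_i':=\Delta(t_i,x_i',e_i')$ and $\Delta_i'':=\Delta(t_i+h,x_i'',e_i'-ha)$. Since $t_iB+hb\subseteq(t_i+h)B$, we have $\Delta_i''\le\Delta_i'+h\sigma+\theta'$. Hence, for small $\theta'$,
$$
f(x_i'')+K\Delta_i''\le f(x_i')+K\Delta_i'+hc+(K+1)\theta'<r_1+(t_i+h)c<M_1.
$$
We also have $\Delta_i''<\delta_1$ for small $\theta'$. If $\mu=-\infty$, this is because $\sigma=0$. If $\mu$ is finite, then $x_i''\in G$ gives $f(x_i'')\ge\mu$, and so $K\Delta_i''<M_1-\mu=K\delta_1$.

Thus $(t_i+h,x_i'',e_i'-ha)\in S$. For $w:=(b-a+y,-a)\in W$ this yields
$$
\ffi(t+h,z_i+hw)\le\ffi(t,z_i)+\theta+\theta',
$$
and \eqref{eq:J} follows.

\emph{The contradiction.} Proposition~\ref{prop:family} gives a continuous $w:T\to W$ with $\ffi(1,z+w(z))<\rho$ for $z\in T$. The second component of $w(u,u)$ is $-a(u)$, where $a:A\to A$ is continuous. By Brouwer's theorem $a(u)=u$ for some $u\in A$. Hence $\ffi(1,x,0)<\rho$ for some $x\in X$.

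At $(1,x,0)$ the second entry in \eqref{eq:phi} equals $\rho$. So there is $(t',x',e')\in S$ with $|t'-1|<\rho$ and $\|e'\|<\rho$. Then $\dist(x',B)<\delta_1+(\beta+1)\rho<\delta$, so $x'\in B_\delta$. But by \eqref{eq:rho2},
$$
f(x')<r_1+t'c\le s_1+|c|\rho<\inf_{B_\delta}f.
$$
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HI}]
Take $\gamma>0$ with $\gamma(2+1/\delta)<\e$ and $s+\gamma<\inf_{B_\delta}f$. Choose $x_0=\lambda a+(1-\lambda)b$, with $a\in A$, $b\in B$ and $\lambda\in[0,1]$, such that $f(x_0)<\min\{\nu,r+\gamma\}$. We use Theorem~\ref{thm:main} with $n=0$ and with $\min\{\gamma,\nu-f(x_0)\}$ in place of $\e$.

If $f(x_0)\ge s+\gamma$, apply it to $\{a_0\}$ and $B$, where $a_0\in A$ and $f(a_0)<r+\gamma$, with the numbers $r':=r+\gamma$ and $s':=s+\gamma$. We get $\inf_Bp-p(a_0)>s-r$.

If $f(x_0)<s+\gamma$, then $x_0\notin B$, so $\lambda>0$. Apply the theorem to $\{x_0\}$ and $(1-\lambda)b+\lambda B\subseteq B$, with $r':=f(x_0)$ and $s':=f(x_0)+\lambda(s-r)<s+\gamma$. We get $\lambda(\inf_Bp-p(a))>\lambda(s-r)$.

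In both cases \eqref{eq:HI} holds, and
$$
\max\{r',s'\}\le\min\{f(x_0)+|r-s|,\ \max\{r,s\}+\gamma\}.
$$
The estimates for $f(\xi)$ and $\|p\|$ now follow from \eqref{eq:loc} and \eqref{eq:norm}.
\end{proof}

\section{On sharpness.}\label{sec:sharp}

In the first two examples $\pa$ is the Fr\'echet subdifferential, which is feasible on Asplund spaces. If $f$ is an infimum of continuous affine functions, and one of them attains the infimum at $x$, then its linear part is the only possible element of $\pa f(x)$.

\medskip\noindent\textbf{The number $n+1$.}
Let $n\ge1$ and let $q_0,\dots,q_n$ be the vertices of a simplex in Euclidean $\R^n$ which contains the closed unit ball. Put $f(x):=\min_i\langle q_i,x\rangle$. Let $A$ be the unit ball, $B=\{0\}$, $r=0$ and $s=-1$, and let $\delta$ be small. Then \eqref{eq:mvi} reads $\|p\|<1$. Every subgradient of $f$ is one of the $q_i$. A convex combination of at most $n$ of them lies on the boundary of the simplex, and so has norm at least $1$.

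\medskip\noindent\textbf{The threshold $\omega_n(A)$.}
Let $X=c_0$, with unit vectors $e_k$, and put $f(x):=\inf_k(x_k+1/k)$. Then $-\|x\|\le f(x)\le0$. If the infimum is not attained, then $f(x)=0$ and the numbers $t_k:=x_k+1/k$ are positive and tend to $0$. In this case $\pa f(x)=\emptyset$, because $f(x-2t_ke_k)\le-t_k$ while $p(e_k)\to0$ for each $p\in\ell_1$. So all subgradients are coordinate functionals, and all their convex combinations have norm $1$.

Take $A=B_X$, $B=\{0\}$, $r=0$ and $s=-1$. Then $\omega_n(A)=1$ for all $n$. For every $\delta<1$ we have $s<\inf_{B_\delta}f$, but no convex combination of subgradients satisfies \eqref{eq:mvi}. The example also shows that compactness of $B$ cannot replace the condition on $A$.

\medskip\noindent\textbf{The norm estimate.}
Let $r,s\in\R$, $\mu_0\le r$, $\delta>0$ and $0\le K<(\max\{r,s\}-\mu_0)/\delta$. In the Euclidean plane take $A=\{(0,0)\}$, $B=\{(\ell,0)\}$ and the convex function
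$$
f(x,y):=\max\{\mu_0,\ r+(s-r)_+x/\ell+Ky+N(x-\ell+2\delta)_+\},
$$
with $\ell$ and $N$ large. Then $f(0,0)=r$, $\inf_{B_\delta}f>s$ and $f\ge\mu_0$. Let $(x,y)\in[A,B]_\delta$ and let $p\in\pa f(x,y)$ satisfy \eqref{eq:mvi}.

If $s\le r$, the second entry of the maximum is at least $r-K\delta>\mu_0$. If $s>r$, then \eqref{eq:mvi} forces $x\ge\ell-2\delta$, and the second entry is at least $s-2\delta(s-r)/\ell-K\delta>\mu_0$. In both cases the second coordinate of $p$ is $K$, so $\|p\|\ge K$. Thus \eqref{eq:norm} is optimal when $\omega_n(A)=0$, and so is the norm estimate of \cite{HI}.

\medskip\noindent\textbf{The points $\xi_i$ cannot be merged.}
Let $f(x):=-|x|-\sqrt{|x|}$ on $\R$, $A=[-1,1]$, $B=\{0\}$, $r=0$ and $s=-1$, and let $\delta$ be small. The Clarke normal cone to $\epi f$ at the origin is $\R\times\{0\}$, so the Clarke subdifferential at $0$ is empty. Elsewhere $|f'|>1$, whereas \eqref{eq:mvi} requires $|p|<1$.

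\medskip
For Theorem~\ref{thm:counter} we use a theorem of Lin and Sternfeld \cite{LS}: a convex subset of a normed space which is not totally bounded admits a Lipschitz self-map $\Phi$ with $\inf_v\|\Phi(v)-v\|>0$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Omega:=\{v\in\ell_1:\ v_k\ge0,\ \sum v_k\le1\}$. This set is closed in $\ell_\infty$. In $\ell_2$ it is the closed convex hull of the unit vectors $u_k$, and it is not totally bounded. So there are $C,\gamma>0$ and a map $\Phi:\Omega\to\Omega$, $C$-Lipschitz for the $\ell_2$-norm, with $\|\Phi(v)-v\|_2\ge\gamma$. Consequently,
\begin{equation}\label{eq:LS}
\sup_k\langle\Phi(v)-v,u_k-v\rangle\ge\|\Phi(v)-v\|_2^2\ge\gamma^2,\qquad v\in\Omega.
\end{equation}

Fix $\eta>0$ with $2(C+2)\sqrt\eta<\gamma^2/2$. Let $U$ be the open $\eta/2$-neighbourhood of $\Omega$ in $\ell_\infty$, and put $H(v):=((v_k-\eta)_+)_k$. For $v\in U$ the vector $H(v)$ lies in $\Omega$ and has at most $2/\eta$ non-zero coordinates. Hence $H$ is Lipschitz from $(U,\|\cdot\|_\infty)$ to $\ell_1$, and so is the bounded map
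$$
\Lambda:=H\circ\Phi\circ H-H.
$$
For $v\in\Omega$ we have $\|H(v)-v\|_2^2\le\eta\sum v_k\le\eta$, and therefore
$$
\|\Lambda(v)-(\Phi(v)-v)\|_2\le(C+2)\sqrt\eta.
$$
Put $g_k(v):=\langle\Lambda(v),u_k-v\rangle$. By \eqref{eq:LS}, for each $v\in\Omega$ there is $k$ with $g_k(v)>\gamma^2/2$. The functions $g_k$ have a common Lipschitz constant on $(U,\|\cdot\|_\infty)$.

Take a normalized basic sequence $e,a_1,b_1,a_2,b_2,\dots$ in $X$. Extend its coefficient functionals to a bounded family $e^*,a_1^*,b_1^*,\dots$ in $X^*$. Let
$$
A:=\overline{\co}\{a_k:k\ge1\},\qquad B:=e+\overline{\co}\{b_k:k\ge1\},
$$
and define bounded operators $P,Q:X\to\ell_\infty$ by
$$
Px:=(a_k^*(x))_k,\qquad Qx:=(a_k^*(x)+b_k^*(x))_k.
$$
Then $Q([A,B])\subseteq\Omega$. So there is $\delta_0>0$ such that for every $x_0\in[A,B]$ there is an index $k$ with
\begin{equation}\label{eq:local}
\|x-x_0\|<3\delta_0\quad\Longrightarrow\quad Qx\in U,\quad g_k(Qx)>\gamma^2/4.
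\end{equation}
On the open $3\delta_0$-neighbourhood of $[A,B]$ define
$$
f(x):=4\gamma^{-2}\bigl\langle\Lambda(Qx),\ Px-(1-e^*(x))Qx\bigr\rangle.
$$
Both factors are bounded and Lipschitz there. So $f$ is Lipschitz, and we extend it to a Lipschitz function on $X$. On $A$ we have $e^*=0$ and $P=Q$, and on $B$ we have $e^*=1$ and $P=0$. Thus $f=0$ on $A\cup B$.

Let $x_0$ and $k$ be as in \eqref{eq:local}, and put $d:=(e+b_k)-a_k\in B-A$. Then $Qd=0$, $Pd=-u_k$ and $e^*(d)=1$. If $t>0$ and both $x$ and $x+td$ lie in the open ball of radius $3\delta_0$ about $x_0$, then
$$
f(x+td)-f(x)=-4\gamma^{-2}t\,g_k(Qx)\le-t.
$$
Hence $p(d)\le-1$ for every Clarke subgradient $p$ at a point of this ball, and for every convex combination of such subgradients. Points of $[A,B]_{\delta_0}$ with mutual distances at most $\delta_0$ lie in one such ball. Since $\inf_Bp-\sup_Ap\le p(d)$, the theorem follows.
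\end{proof}

\end{document}
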